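# Hybrid Coding with Degraded Message Sets for Gaussian Source Broadcast with Bandwidth Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is broadcast to $K$ receivers over a Gaussian channel with $b\ge1$ channel uses per source symbol. The distortion region is determined to within a factor that depends only on $b$, for all noise levels and any number of receivers. The best earlier approximation, due to Tian, Diggavi, and Shamai, has factor $K$. In the coding scheme, one tree codebook both quantizes the source and forms the channel input, and the receivers decode nested sets of its indices. The converse is a new family of inequalities along the chain of receivers. As an application, for $b>1$ the least worst-case ratio of distortion to the point-to-point optimum that one encoder can guarantee for all signal-to-noise ratios in $[1,\Gamma]$ is $\Theta((\log\Gamma)^b)$.

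## I. Introduction

Consider a sender that observes a white Gaussian source and describes it to $K$ receivers over a Gaussian broadcast channel, using the channel $b$ times per source symbol. The problem is to find the mean squared errors that the receivers can attain simultaneously. For $b=1$, uncoded transmission is optimal for all receivers at once [1]. For $b>1$ the question goes back to Ziv's work on analog modulation [2], and the distortion region is unknown even for $K=2$.

The standard outer bound was found for two receivers by Reznic, Feder, and Zamir [3], who adapted Ozarow's device [4] of introducing a noisy copy of the source. Tian, Diggavi, and Shamai [5] extended it to $K$ receivers; see also [6], [7]. Inner bounds come from source–channel separation and from hybrid digital–analog codes [3], [7]–[10]. Single-sample maps that attain the optimal distortion exponent are given in [11].

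Tian, Diggavi, and Shamai also showed that separation is optimal to within a factor $K$ in distortion, that is, $(1/2)\log K$ in rate. To our knowledge, this is the best uniform approximation available for $b>1$. It leaves open whether the region can be determined to within a factor independent of $K$. It also leaves open how much is lost by serving many noise levels with one encoder. For $K$ levels spaced 3 dB apart, it places the loss between the orders $K^{b-1}$ and $K^b$.

In this paper, we answer both questions. An explicit inner bound is shown to be tight to within the factor $e^{16b+11}$ for every $K$ (Theorem 1). The loss is of order $K^b$ for noise levels spaced 3 dB apart, and of order $K^{b-1}$ when consecutive levels differ by a factor $K$ (Theorem 2).

Our approach resembles one that Li and Kim [12] used for the Gaussian two-hop relay network. Their relays recover *degraded* (nested) sets of message parts. The nesting leaves only a chain of active rate constraints on the second hop, and the converse can be compared with the scheme along that same chain. Here the analogue of the second hop is the task of covering the source. The message parts are the indices of a tree code, and covering imposes only $K$ chain constraints on them. The layers that a receiver cannot decode still add up coherently to an estimate of the part of the source that it is missing.

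The components of the scheme are known: direct transmission of quantizer codewords [10], [13], cumulative rate constraints in successive refinement [14], and the likelihood encoder [15], [16]. The main new step is a converse with the same chain structure. It uses the noisy source copy of [3]–[5], reads a power split from Fisher information in the manner of [17], and uses continuity of entropy in Wasserstein distance, a tool that Polyanskiy and Wu [18] applied to interference channels.

Section II collects three analytic facts, and Section III defines the distortion region. Section IV reviews separation. The proposed scheme and the outer bound are developed in Sections V and VI and compared in Section VII. Section VIII evaluates the cost of serving many noise levels.

Logarithms are natural. We write $[i:j]=\{i,\ldots,j\}$, $|\cdot|$ for the Euclidean norm, and $\|A\|_2=(\mathsf E|A|^2)^{1/2}$.

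## II. Mathematical Preliminaries

Let $X\in\mathbb R^n$ satisfy $\mathsf E|X|^2\le nP$, let $B_t$ be an independent standard Brownian motion in $\mathbb R^n$, and put
$$
Y_t=X+B_t,\qquad \eta_t=\frac{\mathsf E[B_t\mid Y_t]}{t},\qquad J(t)=\frac{\|\eta_t\|_2^2}{n}. \tag{1}
$$
Then $-\eta_t$ is the score of $Y_t$, and $nJ(t)$ is its Fisher information. De Bruijn's identity and the inequalities of Stam and Cramér–Rao [19] read as follows.

**Lemma 1.** *For $t>0$, $\frac{d}{dt}h(Y_t)=nJ(t)/2$. The function $1/J(t)-t$ is nondecreasing and takes values in $[0,P]$.*

For random vectors $A,A'\in\mathbb R^d$ with finite second moments, let $W(A,A')$ be the minimum of $\|A-A'\|_2$ over all couplings. The HWI inequality [20], [21, Cor. 20.13], with Lebesgue reference measure, bounds $h(A')-h(A)$ by $W(A,A')$ times the square root of the Fisher information of $A$. Adding a standard Gaussian vector does not increase $W$ and makes the Fisher information at most $d$. Hence:

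**Lemma 2.** *If $G\sim\mathrm N(0,I_d)$ is independent of $A$ and of $A'$, then*
$$h(A'+G)-h(A+G)\le\sqrt d\;W(A,A').$$

We also need a smooth test function that detects $W$. The first inequality in Lemma 3 below is a dimension-free comparison between the Wasserstein and Zolotarev distances, for which see [22]. We derive it here together with the gradient bound that we require.

Under an optimal coupling, $A'\in\partial\Phi(A)$ almost surely for some proper lower semicontinuous convex function $\Phi$ [21, Th. 5.10]. The Moreau envelope $\Psi(w)=\min_x\{\Phi(x)+|w-x|^2/2\}$ is differentiable, the map $2\nabla\Psi-\mathrm{Id}$ is 1-Lipschitz, and $\nabla\Psi(A+A')=A'$. Therefore
$$f(z)=\tfrac12\Psi(2z)-\tfrac12|z|^2$$
has a 1-Lipschitz gradient, which equals $(A'-A)/2$ at the midpoint $(A+A')/2$. Expanding about the midpoint gives $f(A')-f(A)\ge|A'-A|^2/4$ and $|\nabla f(A)|\le|A'-A|$. Taking expectations, we obtain:

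**Lemma 3.** *There is a function $f$ with 1-Lipschitz gradient such that*
$$
\mathsf Ef(A')-\mathsf Ef(A)\ge\tfrac14W(A,A')^2,\qquad \|\nabla f(A)\|_2\le W(A,A').
$$

## III. Formal Definition of the Distortion Region

Fix $b\ge1$, a power $P>0$, and noise variances
$$0<N_1\le N_2\le\cdots\le N_K.$$
Thus receiver 1 is the strongest. An $(m,n)$ code, with $n\le bm$, consists of

- a possibly randomized encoder that maps the source $S\sim\mathrm N(0,I_m)$ to an input $X\in\mathbb R^n$ with $\mathsf E|X|^2\le nP$, and
- $K$ decoders, where decoder $k$ observes $X$ in independent $\mathrm N(0,N_kI_n)$ noise and outputs $\hat S_k\in\mathbb R^m$.

The code attains $D=(D_1,\ldots,D_K)$ if $\mathsf E|S-\hat S_k|^2\le mD_k$ for every $k$. The distortion region $\mathscr D$ is the closure of the set of attained tuples.

Padding $X$ with zeros, we may assume that $m\le n\le bm$. Each distortion depends only on a marginal channel, so we may also assume that receiver $k$ observes $Y_{N_k}$ in (1), with $B_t$ independent of $(S,X)$. Shannon's point-to-point bound gives
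$$D_k\ge D_k^*:=(1+P/N_k)^{-b}.$$

## IV. The Separation Scheme and the Tian–Diggavi–Shamai Bound

A *power split* is a nonnegative vector $p=(p_1,\ldots,p_{K+1})$ with sum $P$. Write
$$P_k=p_1+\cdots+p_k,\qquad s_k=N_k+P_k.$$
In superposition coding with degraded message sets, layer $j$ has power $p_j$, and receiver $k$ decodes layers $K+1,K,\ldots,k+1$. No receiver decodes layer 1. Layer $j\ge2$ supports
$$c_j=\frac b2\log\Big(1+\frac{p_j}{s_{j-1}}\Big)$$
nats per source symbol. If the layers carry a successive refinement code, receiver $k$ attains the distortion
$$
F_k=\exp\Big(-2\sum_{j>k}c_j\Big)=\prod_{j=k}^K\Big(\frac{s_j}{N_j+P_{j+1}}\Big)^b. \tag{2}
$$
The approximation in [5] states that for every $D\in\mathscr D$, some power split satisfies $F_k\le KD_k$ for all $k$.

This scheme discards the undecoded layers $1,\ldots,k$ at receiver $k$, although their total power $P_k$ may be far above the noise level.

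## V. The Proposed Hybrid Coding Scheme

We keep the decoding order and let each layer be a scaled component of the source. A *variance split* is a nonnegative vector $v=(v_1,\ldots,v_{K+1})$ with sum 1. Put $V_k=v_1+\cdots+v_k$, and impose the chain constraints
$$V_k\ge F_k,\qquad k\in[1:K]. \tag{3}$$
We show that the receivers can then approach the distortions
$$
\begin{aligned}
\Delta_k&=\min_{a\in\mathbb R}\Big\{\sum_{j\le k}\big(\sqrt{v_j}-a\sqrt{p_j}\big)^2+a^2N_k\Big\}\\
&=V_k-\frac1{s_k}\Big(\sum_{j\le k}\sqrt{p_jv_j}\Big)^2 .
\end{aligned} \tag{4}
$$

First replace every $V_k$, $k\ge1$, by $(1-\epsilon)V_k+\epsilon$. Then $v_1>0$, and (3) is strict whenever $V_k<1$. Next scale the powers down slightly, preserving these strict inequalities. Both changes have an arbitrarily small effect on (4). We can now choose rates $R_j<c_j$, with $R_j=0$ if $c_j=0$, such that
$$\sum_{j>k}R_j>\frac12\log\frac1{V_k}\quad\text{whenever }V_k<1. \tag{5}$$

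### A. The Codebook and an Idealized System

Let $n=\lfloor bm\rfloor$. For $j\in[2:K+1]$, the index $M_j$ takes $\lceil e^{mR_j}\rceil$ values. For each value of $(M_j,\ldots,M_{K+1})$, draw an independent $\mathrm N(0,I_n)$ codeword. A *path* $(M_2,\ldots,M_{K+1})$ thus selects codewords $C_2,\ldots,C_{K+1}$.

In the idealized system, the path is uniform, $C_1\sim\mathrm N(0,I_n)$ is drawn independently, and
$$X=\sum_{j=1}^{K+1}\sqrt{p_j}\,C_j,\qquad \tilde S=\sum_{j=1}^{K+1}\sqrt{v_j}\,\bar C_j,$$
where a bar denotes the first $m$ coordinates. Averaged over the codebook, the vectors $C_j$ are independent and standard Gaussian.

Receiver $k$ decodes layers $K+1,\ldots,k+1$ successively. Layer $j$ is seen in independent Gaussian noise of variance $N_k+P_{j-1}\le s_{j-1}$, so the error probability tends to zero. The receiver subtracts these layers, multiplies the first $m$ coordinates of the remainder by the minimizer $a$ in (4), and adds $\sum_{j>k}\sqrt{v_j}\bar C_j$. This is the linear least-squares estimate of $\tilde S$. By the law of large numbers, with probability tending to one,
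$$|X|^2\le nP,\quad |\hat S_k|^2\le2m,\quad |\tilde S-\hat S_k|^2\le m(\Delta_k+\epsilon)\quad\text{for all }k. \tag{6}$$

### B. Covering the Source

We next check that, given the codebook, $\tilde S$ is nearly distributed as $S$. The argument is superposition soft covering [15].

Let $\varphi$ be the $\mathrm N(0,I_m)$ density and $\tilde\varphi$ the density of $\tilde S$ given the codebook. Then $\tilde\varphi/\varphi$ is an average of likelihood ratios, one for each path. Let $\imath_k$ be the information density between $\tilde S$ and $(\bar C_{k+1},\ldots,\bar C_{K+1})$ under their joint Gaussian law. It is a sum of $m$ i.i.d. terms with mean $\frac12\log(1/V_k)$ and with finite moment generating function near zero. It vanishes if $V_k=1$.

Condition on the chosen path, its codewords, and $\tilde S$. Assign to each path the least $k\in[1:K+1]$ such that it agrees with the chosen path in all indices above $k$. Its codewords in layers $2,\ldots,k$ are independent of the conditioning, so its likelihood ratio at $\tilde S$ has conditional mean $e^{\imath_k}$. The fraction of such paths is at most $\exp(-m\sum_{j>k}R_j)$. Jensen's inequality now gives, for every $\beta\in(0,1]$,
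$$
\begin{aligned}
\mathsf E\,D(\tilde\varphi\,\|\,\varphi)
&\le\mathsf E\log\Big(1+\sum_{k:V_k<1}e^{\imath_k-m\sum_{j>k}R_j}\Big)\\
&\le\frac1\beta\sum_{k:V_k<1}\mathsf E\,e^{\beta(\imath_k-m\sum_{j>k}R_j)}.
\end{aligned}
$$
For small $\beta$, the right side tends to zero by (5). By Pinsker's inequality, so does the expected total variation distance between $\tilde\varphi$ and $\varphi$.

The actual encoder samples the path and $C_1$ from their idealized conditional law given $\tilde S=S$, and sends the corresponding $X$. The two systems differ only in the law of the source. Hence there are codebooks for which (6), with $S$ in place of $\tilde S$, holds with probability tending to one.

Finally, replace $X$ or $\hat S_k$ by zero whenever it violates its norm bound in (6). The power constraint then holds. Since $|S-\hat S_k|^2/m\le2|S|^2/m+4$, the event on which (6) fails contributes $o(1)$ to the distortion. We have proved the inner bound.

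**Proposition 1.** *Let $\mathscr D_{\rm H}$ be the set of tuples $D$ such that $D_k\ge\Delta_k$ for all $k$, for some splits $p$ and $v$ satisfying (3). Then $\mathscr D_{\rm H}\subseteq\mathscr D$.*

The choice $V_k=F_k$ gives $\Delta_k\le F_k$, so $\mathscr D_{\rm H}$ contains the separation region. The choice $p_1=P$, $v_1=1$ gives the distortions of uncoded transmission.

## VI. A Chain Outer Bound on the Distortion Region

The coefficient $a$ in (4) is the slope of a receiver's estimate as a function of its observation. A gain over separation requires a large slope. In our scheme, the slope at receiver $k$ is at most $\sqrt{\Delta_k/N_k}$, and changing it from one receiver to the next costs distortion. We now show that every code is subject to restrictions of this kind.

Fix a code that attains $D$, and let $\hat S_k=\mathsf E[S\mid Y_{N_k}]$.

### A. The Power Split of a Code

By Lemma 1, the numbers $P_k=1/J(N_k)-N_k$, together with $P_{K+1}=P$, define a power split with $s_k=1/J(N_k)$. For $t\in[N_j,N_{j+1}]$, the same lemma gives $J(t)\ge1/(t+P_{j+1})$. Therefore
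$$h(Y_{N_{j+1}})-h(Y_{N_j})\ge\frac n2\log\frac{s_{j+1}}{N_j+P_{j+1}}.$$
Sum over $j\in[k:K-1]$, and use $h(Y_{N_K})\le\frac n2\log(2\pi e(N_K+P))$ and $n\le bm$. By (2),
$$h(Y_{N_k})\le\frac n2\log(2\pi e s_k)+\frac m2\log\frac1{F_k}. \tag{7}$$

For the rest of this section, fix $j\le k$ and set
$$\alpha_{jk}=\sqrt{\frac{D_j}{N_j}}+\sum_{i=j+1}^k\sqrt{\frac{D_i}{s_{i-1}}},\qquad \delta=s_k\alpha_{jk}^2. \tag{8}$$
The last term of $\alpha_{jk}$ is at least $\sqrt{D_k/s_k}$, so $\delta\ge D_k>0$.

### B. An Inequality along the Chain of Receivers

Let $\mathcal G_t=\sigma(Y_\tau:\tau\ge t)$. For $t\ge N_j$, the vector $B_{N_j}/N_j-B_t/t$ has mean zero and is independent of $(S,X,(B_\tau)_{\tau\ge t})$. Also, the increments of the Brownian motion after time $t$ are independent of $(X,B_t)$. It follows that
$$\mathsf E[B_{N_j}/N_j\mid\mathcal G_t]=\eta_t .$$
We can thus decompose
$$\frac{B_{N_j}}{N_j}=\eta_{N_k}+\sum_{i=j}^k\xi_i,$$
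where $\xi_j=B_{N_j}/N_j-\eta_{N_j}$ and $\xi_i=\eta_{N_{i-1}}-\eta_{N_i}$ for $i>j$. These differences satisfy
$$\mathsf E[\xi_i\mid\mathcal G_{N_i}]=0,\qquad \|\xi_j\|_2^2\le\frac n{N_j},\qquad \|\xi_i\|_2^2\le\frac n{s_{i-1}}\quad(i>j).$$

Let $\tau\ge N_k$, and let $\psi:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ be Lipschitz, with constant $L$ in its second argument. Since $\psi(Y_\tau,\hat S_i)$ is $\mathcal G_{N_i}$-measurable,
$$
\mathsf E\langle\psi(Y_\tau,S),\xi_i\rangle
=\mathsf E\langle\psi(Y_\tau,S)-\psi(Y_\tau,\hat S_i),\xi_i\rangle
\le L\sqrt{mD_i}\,\|\xi_i\|_2 .
$$
By the independence noted above, $\psi(Y_\tau,S)$ has the same correlation with $B_\tau/\tau$ as with $B_{N_j}/N_j$. Summing over $i$ yields
$$
\mathsf E\Big\langle\psi(Y_\tau,S),\frac{B_\tau}\tau\Big\rangle
\le\|\psi(Y_\tau,S)\|_2\sqrt{\frac n{s_k}}+L\sqrt{mn}\,\alpha_{jk}. \tag{9}
$$

### C. From the Chain Inequality to Entropy

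Fix $\sigma\ge N_k$, and put $A_\tau=(Y_\tau/\sqrt\sigma,\;S/\sqrt\delta)$ for $\tau\in[\sigma,2\sigma]$. Take $f$ from Lemma 3 for the pair $(A_\sigma,A_{2\sigma})$. Since $\|A_\tau-A_\sigma\|_2\le\sqrt n$, we have $W(A_\sigma,A_{2\sigma})\le\sqrt n$ and $\|\nabla f(A_\tau)\|_2\le2\sqrt n$.

Define
$$\psi(y,x)=\nabla_y\big[f(y/\sqrt\sigma,\,x/\sqrt\delta)\big].$$
Then $\|\psi(Y_\tau,S)\|_2\le2\sqrt{n/\sigma}$, and we may take $L=1/\sqrt{\sigma\delta}$. Because $B_\tau$ has the law of $\sqrt\tau B_1$, inequality (9), the choice of $\delta$, and $m\le n$ give
$$
\frac d{d\tau}\mathsf Ef(A_\tau)=\frac12\mathsf E\Big\langle\psi(Y_\tau,S),\frac{B_\tau}\tau\Big\rangle\le\frac{3n}{2\sqrt{\sigma s_k}}.
$$
Integrating over $[\sigma,2\sigma]$ and applying Lemma 3, we find
$$W(A_\sigma,A_{2\sigma})^2\le6n\sqrt{\sigma/s_k}. \tag{10}$$

Now let $U=S+\sqrt\delta\,G'$, where $G'\sim\mathrm N(0,I_m)$ is independent of everything else, and define $H(t)=h(Y_t\mid U)/n$. Adding a standard Gaussian vector to $A_\tau$ produces the law of $(Y_{\tau+\sigma}/\sqrt\sigma,\,U/\sqrt\delta)$. Lemma 2, in dimension $m+n\le2n$, turns (10) into
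$$H(3\sigma)-H(2\sigma)\le\sqrt{12}\,(\sigma/s_k)^{1/4},\qquad\sigma\ge N_k. \tag{11}$$
In addition,
$$H(t)-\tfrac12\log(2\pi et)=I(X;Y_t\mid U)/n \tag{12}$$
is nonnegative and nonincreasing in $t$.

The right side of (11) is summable over geometric scales, which is why the final loss does not grow with $s_k/N_k$. Let $\sigma_i=18^{-4}(2/3)^is_k$, so that $3\sigma_{i+1}=2\sigma_i$. Suppose first that $\sigma_0\ge N_k$, and let $\ell$ be the last index with $\sigma_\ell\ge N_k$. Summing (11) gives
$$H(3\sigma_0)-H(2\sigma_\ell)\le\frac{\sqrt{12}}{18\,(1-(2/3)^{1/4})}<2 .$$
Since $N_k\le2\sigma_\ell<3N_k$, (12) gives $H(2\sigma_\ell)-H(N_k)\le\frac12\log3$. It also gives $H(3\sigma_0)\ge\frac12\log(2\pi e\cdot3\sigma_0)$. Thus
$$H(N_k)\ge\tfrac12\log(2\pi e\sigma_0)-2 .$$
If $\sigma_0<N_k$, the same bound is immediate from (12). As $2\log18+2<8$, in both cases
$$h(Y_{N_k}\mid U)\ge\frac n2\log(2\pi es_k)-8n. \tag{13}$$

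Subtracting (13) from (7), we get
$$I(U;Y_{N_k})\le\frac m2\log\frac1{F_k}+8bm .$$
On the other hand, $U$ is Gaussian with variance $1+\delta$ per coordinate, and $\hat S_k$ estimates it with error at most $D_k+\delta\le2\delta$ per coordinate. Hence $I(U;Y_{N_k})\ge\frac m2\log\frac1{2\delta}$. Comparing the two estimates gives the outer bound.

**Proposition 2.** *If a code attains $D$, then there is a power split such that, for all $1\le j\le k\le K$,*
$$
\frac{F_k}{s_k}\le2e^{16b}\bigg(\sqrt{\frac{D_j}{N_j}}+\sum_{i=j+1}^k\sqrt{\frac{D_i}{s_{i-1}}}\bigg)^2 .
$$

## VII. Constant-Factor Approximation of the Distortion Region

We now convert the inequalities of Proposition 2 into parameters for the proposed scheme. The set $\mathscr D_{\rm H}$ is closed and is preserved by increasing coordinates. It therefore suffices to consider the minimum mean squared errors $0<D_1\le\cdots\le D_K$ of a single code. Put $\Lambda=144e^{16b}$.

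### A. Selecting Receivers

For each receiver with $\Lambda D_k\le1$, round $\Lambda D_k$ up to the nearest number $d_k$ in $\{1,4^{-1},4^{-2},\ldots\}$. For each value that occurs, keep only the receiver of largest index. Discard all other receivers. We will find splits for the remaining channel such that
$$\Delta_k\le66\,d_k. \tag{14}$$

Such splits extend to the original channel. A discarded receiver takes the values $(P_k,V_k)$ of the next kept receiver of larger index, or $(P,1)$ if there is none. This inserts only factors equal to one in (2), so (3) continues to hold. In the first case, the distortion is at most that of the kept receiver. In the second, it is at most $1<\Lambda D_k$. Thus (14) implies
$$\Delta_k\le264\,\Lambda D_k\quad\text{for all original receivers}. \tag{15}$$

If no receiver is kept, there is nothing more to prove. Otherwise relabel the kept receivers as $1,\ldots,K$, so that $4d_{k-1}\le d_k\le1$.

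### B. Choosing the Slopes

Apply Proposition 2 to the kept receivers with distortions $d_k/\Lambda$. For the resulting power split, define
$$\mu_k=\sqrt{72F_k/s_k},\qquad \ell_i=\sqrt{d_i/s_{i-1}},$$
and let $\ell(j,k)$ be the sum of $\ell_i$ over $\min(j,k)<i\le\max(j,k)$. The proposition says that
$$\mu_k\le\sqrt{d_j/N_j}+\ell(j,k) \tag{16}$$
for $j\le k$.

Inequality (16) also holds for $j>k$. To see this, let $\tilde s_i=N_{i-1}+P_i$, which lies in $[s_{i-1},s_i]$. Since $b\ge1$, (2) gives $F_{i-1}\le F_is_{i-1}/\tilde s_i$. Therefore
$$
\mu_{i-1}-\mu_i\le\mu_i\frac{\sqrt{s_i}-\sqrt{\tilde s_i}}{\sqrt{\tilde s_i}}\le\mu_i\sqrt{\frac{N_i}{s_{i-1}}}\le\ell_i,
$$
where the last step uses $\mu_i\le\sqrt{d_i/N_i}$. Summing over $i\in[k+1:j]$ proves the claim.

Consequently, $w_k=\min_j\{\sqrt{d_j/N_j}+\ell(j,k)\}$ satisfies
$$\mu_k\le w_k\le\sqrt{d_k/N_k},\qquad |w_k-w_{k-1}|\le\ell_k. \tag{17}$$

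We next merge the top layers so that the variance split can be normalized. Let $r\in[1:K+1]$ be the least index such that $w_k\ge P^{-1/2}$ for all $k\in[r:K]$. For $k\in[1:K]$, set
$$
(P'_k,w'_k)=\begin{cases}(P_k,w_k),&k<r,\\ (P,P^{-1/2}),&k\ge r.\end{cases}
$$
Primes will refer to this new power split. Clearly $F'_k=1$ for $k\ge r$. For $k<r$ we have $F'_k\le F_k$, because
$$
\prod_{j=r-1}^K\frac{N_j+P_j}{N_j+P_{j+1}}\ge\prod_{j=r-1}^K\frac{N_{r-1}+P_j}{N_{r-1}+P_{j+1}}=\frac{s_{r-1}}{N_{r-1}+P}.
$$

If $r>1$, then $w_{r-1}<P^{-1/2}$ by minimality. Hence (17) gives
$$(w'_k)^2N_k\le d_k,\qquad |w'_k-w'_{k-1}|\sqrt{P'_{k-1}}\le\sqrt{d_k}. \tag{18}$$
Write $w'_k-w'_j$ as a sum of consecutive differences and apply the triangle inequality. Since the $d_i$ grow geometrically,
$$
\Big(\sum_{j\le k}(w'_j-w'_k)^2p'_j\Big)^{1/2}\le\sum_{i=2}^k|w'_i-w'_{i-1}|\sqrt{P'_{i-1}}\le2\sqrt{d_k}. \tag{19}
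$$

### C. Choosing the Variance Split

Put $\tilde v_j=(w'_j)^2p'_j+d_j$ for $j\le\min(r,K)$. If $r\le K$, put $\tilde v_j=0$ for $j>r$. If $r=K+1$, put $\tilde v_{K+1}=1$. Let $\tilde V_k$ denote the partial sums, and set $Q=\tilde V_{K+1}$ and $v=\tilde v/Q$.

For $k\le\min(r,K)$, let $Z_k=(\sum_{j\le k}(w'_j)^2p'_j)^{1/2}$. By (19),
$$\big|Z_k-w'_k\sqrt{P'_k}\big|\le2\sqrt{d_k}.$$
Together with (18) and $\tilde V_k\ge Z_k^2+d_k$, this gives
$$(w'_k)^2s'_k\le d_k+\big(Z_k+2\sqrt{d_k}\big)^2\le6\tilde V_k. \tag{20}$$

At $k=\min(r,K)$ we have $w'_k\le P^{-1/2}$, so $Z_k\le3$ and $Q\le9+\frac43+1<12$. We also have $Q\ge1/6$. This follows from (20) at $k=r$ if $r\le K$, and from $\tilde v_{K+1}=1$ otherwise.

The chain constraints (3) can now be verified. For $k\ge r$, $V_k=1=F'_k$. For $k<r$, (17) and (20) give
$$F'_k\le F_k\le\frac{w_k^2s_k}{72}\le\frac{\tilde V_k}{12}\le V_k .$$

Finally, $0\le\sqrt{\tilde v_j}-w'_j\sqrt{p'_j}\le\sqrt{d_j}$ for every $j\le K$. Taking $a=w'_k/\sqrt Q$ in (4) and using (18) and (19), we obtain
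$$\Delta_k\le\frac1Q\Big[\big(2\sqrt{d_k}+\sqrt{4d_k/3}\big)^2+d_k\Big]\le66\,d_k .$$
This is (14). Since $264\Lambda<e^{16b+11}$, (15) and Proposition 1 yield our main result.

**Theorem 1.** *For every $b\ge1$, every number of receivers $K$, and all $P,N_1,\ldots,N_K$,*
$$e^{16b+11}\,\mathscr D\subseteq\mathscr D_{\rm H}\subseteq\mathscr D .$$

We add two comments.

1. Measured by $\frac12\log_2(1/D_k)$, the gap is less than $12b+8$ bits per source symbol at every receiver.
2. The constant is not optimized, and it is smaller than $K$ only when $K$ is very large. Since $\mathscr D_{\rm H}$ contains the separation region, [5] allows the factor to be replaced by $\min\{K,e^{16b+11}\}$.

## VIII. The Cost of Serving Many Noise Levels

Define the *penalty* of a channel by
$$\lambda^*=\inf\{\lambda:(\lambda D_1^*,\ldots,\lambda D_K^*)\in\mathscr D\}.$$
Fix $b>1$ and $K\ge2$, and normalize $P=1$. We consider the *dense* family $N_k=2^{k-K}$ and the *sparse* family $N_k=K^{k-K-1}$. Implied constants in this section depend only on $b$.

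In both families, $(N_k/2)^b\le D_k^*\le N_k^b$ and $N_{k-1}\le N_k/2$. Rearranging (2) gives
$$F_k=\Big(\frac{s_k}{1+N_K}\Big)^b\prod_{j=k+1}^K\Big(1-\frac{N_j-N_{j-1}}{s_j}\Big)^{-b}. \tag{21}$$

For the upper bounds, choose $P_k=\min\{1,KN_k\}$. A factor of the product in (21) with $P_j<1$ is at most $(1+1/K)^b$. The factors with $P_j=1$ telescope to at most $(1+N_K)^b$. Hence
$$F_k\le\big(e(K+1)N_k\big)^b,$$
and separation has penalty $O(K^b)$ in both families.

In the sparse family, this split has $P_{k-1}\le N_k$ and $p_k\ge(K-1)N_k$. Take $V_k=F_k$ and $a=\sqrt{v_k/p_k}$ in (4). With $F_0=P_0=0$,
$$\Delta_k\le F_{k-1}+a^2(P_{k-1}+N_k)\le F_{k-1}+\frac{2F_k}{K-1}=O(K^{b-1}N_k^b).$$

For the lower bounds, let $\theta=2^{-(b-1)/2}$, and fix $\gamma\in(0,1/2]$ with $\theta e^\gamma<1$. Given any power split, define
$$y_k=\frac{N_k}{s_k}\in(0,1],\qquad g_k=\sum_{j=k+1}^Ky_j,\qquad z_k=y_ke^{-\gamma g_k},$$
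and extend the last two definitions to $k=0$ with $y_0=1$. For $k\ge1$ we have $z_k\le e^\gamma\int_{g_k}^{g_{k-1}}e^{-\gamma x}dx$. Also, factor $j$ of the product in (21) is at least $e^{by_j/2}$. Therefore
$$\sum_{k=0}^Kz_k=O(1),\qquad F_k\ge\Big(\frac{N_k}{2z_k}\Big)^b. \tag{22}$$
In particular, $z_k=O(1/K)$ for some $k\ge1$, so separation has penalty $\Omega(K^b)$ in both families.

Now let $\lambda>\lambda^*$. Some code attains $D_k=\lambda N_k^b$. Take its power split from Proposition 2. With $j=k$, the proposition and (22) give
$$z_k^{1-b}\le y_kz_k^{-b}=O(\lambda).$$
Choosing $k$ with $z_k=O(1/K)$ shows that $\lambda=\Omega(K^{b-1})$.

For the dense family, we use the whole chain, $j=1$. Here
$$\alpha_{1k}\le\sqrt{2\lambda N_k^{b-1}}\;\sum_{i=1}^k\theta^{k-i}\sqrt{y_{i-1}} .$$
Proposition 2, (22), and the Cauchy–Schwarz inequality imply
$$y_kz_k^{-b}=O(\lambda)\sum_{i=1}^k\theta^{k-i}y_{i-1}.$$
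Multiply by $e^{-\gamma g_k}$ and use $g_{i-1}-g_k\le k-i+1$ to get
$$z_k^{1-b}=O(\lambda)\sum_{i=1}^k(\theta e^\gamma)^{k-i}z_{i-1}.$$
Sum over $k\in[1:K]$. By (22), the right side sums to $O(\lambda)$. By convexity, the left side sums to at least $K^b(\sum_{k=1}^Kz_k)^{1-b}=\Omega(K^b)$. The upper and lower bounds therefore agree in both families.

**Theorem 2.** *Fix $b>1$. The penalty is $\Theta(K^b)$ for the dense family and $\Theta(K^{b-1})$ for the sparse family. The penalty of separation is $\Theta(K^b)$ for both.*

*Example 1.* Suppose that one encoder must serve every signal-to-noise ratio in $[1,\Gamma]$, where $\Gamma\ge2$ and each decoder knows its own noise level. The minimum mean squared error is monotone in the noise level, and the point-to-point optimum changes by at most a factor $2^b$ when the noise variance doubles. Up to constants, this is therefore the dense family with $K=1+\lfloor\log_2\Gamma\rfloor$. The least $\lambda$ for which
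$$D(\mathrm{SNR})\le\lambda\,(1+\mathrm{SNR})^{-b}$$
can be approached throughout the range is $\Theta((\log\Gamma)^b)$, even with unbounded block length.

## IX. Concluding Remarks

For a Gaussian source broadcast with bandwidth expansion, the two schemes considered here compare as follows.

1. Separation is within a factor $K$ of the distortion region [5]. By Theorem 2, this order cannot be improved for any $b>1$.
2. Hybrid coding with degraded message sets is within a factor independent of $K$ (Theorem 1).

The second statement required a new converse, which limits how quickly the slope of an estimate can change along the chain of receivers. The exact region remains open, as does the question of whether the approximation factor can be made independent of $b$. Bandwidth compression, $b<1$, is not treated here.
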